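\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|_t}
\newcommand{\up}{u_{\mathrm p}}
\newcommand{\ua}{u_{\mathrm a}}

\title[A short proof of modified scattering with long-range potentials]{A short proof of modified scattering for the one-dimensional cubic nonlinear Schr\"odinger equation with long-range potentials}
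\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kawamoto and Mizutani on the final state problem for the one-dimensional cubic nonlinear Schr\"odinger equation with a long-range potential. We mollify the scattering datum at the scale $t^{-1/2}$, as Ifrim and Tataru did without a potential, but with a compactly supported kernel. The resulting approximate solution vanishes in a cone around $x=0$, and its error is estimated by the chain rule. One Lipschitz estimate then gives both existence and uniqueness. No Dollard decomposition, commutator expansion, fractional calculus or Strichartz estimate is needed. The proof also yields an absolute smallness threshold, a slightly better rate and a larger uniqueness class.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the long-time behavior of the cubic nonlinear Schr\"odinger equation (NLS)
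\begin{align}\label{NLS}
i\partial_tu-Hu=F(u),\quad (t,x)\in\R\times\R,
\end{align}
where
\[
H=-\frac12\frac{d^2}{dx^2}+V(x),\qquad F(u)=\lambda|u|^2u,\qquad \lambda\in\R.
\]
In the final state problem one prescribes a profile $\up$ and looks for a solution with $u(t)-\up(t)\to0$ as $t\to\infty$. Kawamoto and Mizutani \cite{KM} solved this problem in $H^1(\R)$ for small data and slowly decaying $V$, in which case both $V$ and $F$ contribute to the phase of $\up$. Our purpose is to give a simpler proof of their theorem.

The potentials are those of \cite{KM}. We write $\jb{x}=(1+x^2)^{1/2}$.

\begin{assumption}\label{A}
$V=V^{\mathrm S}+V^{\mathrm L}+V^{\mathrm C}$, where the three functions are real and, for some $\rho_{\mathrm S}>3/2$ and $\rho_{\mathrm L}>1/2$,
\begin{itemize}
\item $V^{\mathrm S}\in C^1(\R)$ and $|\partial_x^kV^{\mathrm S}(x)|\lesssim\jb{x}^{-\rho_{\mathrm S}}$ for $k=0,1$;
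\item $V^{\mathrm L}\in C^3(\R)$ and $|\partial_x^kV^{\mathrm L}(x)|\lesssim\jb{x}^{-\rho_{\mathrm L}-k}$ for $0\le k\le3$;
\item $V^{\mathrm C}\in L^2(\R)$ has compact support.
\end{itemize}
\end{assumption}

Then $H$ is self-adjoint with domain $H^2(\R)$ and form domain $H^1(\R)$. It may have negative eigenvalues. Throughout the paper we fix $c_0>0$ and $\delta$ with
\begin{align}\label{delta}
\frac12<\delta\le1,\qquad \delta<\min\{\rho_{\mathrm L},\rho_{\mathrm S}-1\}.
\end{align}

To define the profile, take $\chi\in C_0^\infty(\R;[0,1])$ equal to $1$ on $\{|x|\le c_0/4\}$ and to $0$ on $\{|x|\ge c_0/3\}$. For $T_1\ge1$ and $t\ge0$, put
\[
V_{T_1}(t,x)=V^{\mathrm L}(x)\Big\{1-\chi\Big(\frac{2x}{t+T_1}\Big)\Big\}.
\]

\begin{proposition}\label{prop_HJ}
If $T_1$ is large enough, there is a real function $\Psi\in C^1([1,\infty)\times\R)$, with $\partial_x^2\Psi$ and $\partial_x^3\Psi$ continuous, such that
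\begin{gather}
\label{HJ}
\partial_t\Psi+\tfrac12(\partial_x\Psi)^2+V_{T_1}=0,\\
\label{HJ_bound}
\Big\|\partial_x^k\Big(\Psi(t,x)-\frac{x^2}{2t}\Big)\Big\|_{L^\infty(\R)}\lesssim t^{1-\delta-k},\quad k=1,2,3,\quad t\ge1.
\end{gather}
\end{proposition}

Statements of this kind are classical (see \cite{DG_book}), and Appendix \ref{appendix} contains a complete proof. From now on, $\Psi$ is \emph{any} function with these properties. In particular it may be the phase of \cite[Proposition 1.1]{KM}. Given a scattering datum $u_+$, the asymptotic profile is
\begin{align}\label{u_p}
\up(t,x)=(it)^{-1/2}e^{i\Psi(t,x)}e^{-i\lambda|\widehat{u_+}(x/t)|^2\log t}\,\widehat{u_+}(x/t),
\end{align}
where $\widehat f(\xi)=\F f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)dx$. We set $H^{1,r}(\R)=\{f\mid\jb{x}^rf\in H^1(\R)\}$.

\begin{theorem}\label{thm}
Let Assumption \ref{A} and \eqref{delta} hold. Let $u_+\in H^{1,2\delta}(\R)$ satisfy
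\[
\supp\widehat{u_+}\subset\{|\xi|\ge c_0\},\qquad |\lambda|\,\|\widehat{u_+}\|_{L^\infty}^2<\frac1{12}.
\]
Then \eqref{NLS} has a solution $u\in C(\R;H^1(\R))$ such that
\begin{align}\label{rate}
\|u(t)-\up(t)\|_{H^1}\lesssim t^{-\delta}(\log t)^2,\quad t\to\infty.
\end{align}
It is the only solution in $C(\R;H^1(\R))$ with $\|u(t)-\up(t)\|_{H^1}=o(t^{-1/2})$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{KM} asserts existence and uniqueness with the rate $t^{-\delta}(\log t)^b$, $b>2$, when $\|\widehat{u_+}\|_{L^\infty}$ is sufficiently small. This rate is $o(t^{-1/2})$, so both assertions are contained in Theorem \ref{thm}. Our threshold does not depend on $V$, $c_0$, $\delta$ or any other norm of $u_+$. We have not tried to optimize it.
\end{remark}

For $V=0$, modified wave operators were first constructed by Ozawa \cite{Ozawa}; see \cite{GO,Carles,HN,IT} for extensions and refinements. Still for $V=0$, the smallness condition was removed by Kawamoto and Mizutani \cite{KM_large} in the defocusing case and by Shen and Wu \cite{SW} for both signs. For short-range potentials we refer to \cite{GPR,CP}, which treat the Cauchy problem. Profiles of the form $t^{-1/2}e^{i\Psi}f(x/t)$ come from the linear long-range theory of Yafaev \cite{Yafaev} and Derezi\'nski and G\'erard \cite{DG}. They were used for NLS in two and three dimensions in \cite{KM_23}, and then in \cite{KM}. We know of no proof of the one-dimensional theorem other than the original one.

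The difficulty is that $\widehat{u_+}$ has only $2\delta$ derivatives, whereas estimating the error of $\up$ in $H^1$ would take three. In \cite{KM} this loss is avoided by applying the operator $\F e^{ix^2/(2t)}\F^{-1}$ from the Dollard decomposition to the amplitude of $\up$. That operator destroys the support condition, which has to be restored by a cut-off. Three error terms result. One is a commutator that is split into four parts. The other two require fractional Sobolev bounds on the nonlinear amplitude, which rest on composition estimates and the fractional Leibniz rule.

We instead mollify $\widehat{u_+}$ at the scale $t^{-1/2}$ \emph{before} forming the nonlinear phase. This simplifies the proof in three ways.
\begin{itemize}
\item The kernel has compact support, so the approximate solution vanishes for $|x|<c_0t/2$. No cut-off is needed, and $V^{\mathrm C}$ does not enter the error.
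\item The fractional exponent $2\delta$ is handled by a pointwise bound on a linear multiplier. All nonlinear estimates follow from the ordinary chain and product rules.
\item In the norm $\|f\|_{L^2}+\kappa\|f'\|_{L^2}$ with small $\kappa$, a single Lipschitz estimate for $F$ gives existence, the rate and uniqueness.
\end{itemize}
The regularization at this scale is due to Ifrim and Tataru \cite[Section 2.5]{IT}, who used a frequency truncation together with Strichartz estimates for $V=0$. Shen and Wu \cite{SW} use a heat regularization together with derivative bounds for the nonlinear phase map, again for $V=0$. From \cite{KM} we keep the observation that the uniform boundedness of $e^{-itH}$ on $H^1$ can replace dispersive estimates. Our contribution is to combine these ideas in a way that respects the support condition. No result of these papers is used in the proof.

\medskip\noindent
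\textbf{Organization of the paper.} Section \ref{sec2} contains three elementary lemmas. In Section \ref{sec3} we construct the approximate solution and prove Theorem \ref{thm}. The phase $\Psi$ is constructed in Appendix \ref{appendix}.

\section{Preliminary materials}\label{sec2}
We write $\|f\|=\|f\|_{L^2(\R)}$ and $a=\widehat{u_+}$. A prime denotes the derivative in the space variable, $x$ or $\xi$. Implicit constants may depend on all the fixed data, including $u_+$, but not on $t$. We use the inequality
\begin{align}\label{GN}
\|f\|_{L^\infty}^2\le\|f\|\,\|f'\|
\end{align}
and, for $\kappa>0$, the equivalent norm $\|f\|_\kappa=\|f\|+\kappa\|f'\|$ on $H^1$.

As usual, if $f$ and $g$ are locally bounded in $t$ with values in $H^1$, then $(i\partial_t-H)f=g$ holds in distributions if and only if Duhamel's formula holds, and in that case $f$ is continuous in $H^1$. The first lemma is standard (cf.\ \cite{Cazenave}); we include the proof for completeness.

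\begin{lemma}\label{lem_flow}
\textup{(1)} There is $\kappa_0>0$ such that $\|e^{-itH}f\|_\kappa\le2\|f\|_\kappa$ for all $t\in\R$, $f\in H^1$ and $0<\kappa\le\kappa_0$.

\textup{(2)} The Cauchy problem for \eqref{NLS} with data in $H^1$ has a unique solution in $C(I;H^1)$ on every interval $I$ containing the initial time.
\end{lemma}

\begin{proof}
(1) Since $V\in L^1+L^\infty$, \eqref{GN} gives $C_V>0$ such that
\begin{align}\label{form}
\tfrac14\|f'\|^2-C_V\|f\|^2\le\jb{Hf,f}\le\tfrac34\|f'\|^2+C_V\|f\|^2.
\end{align}
The group preserves $\|f\|$ and $\jb{Hf,f}$, so $\|(e^{-itH}f)'\|^2\le3\|f'\|^2+8C_V\|f\|^2$. Take $\kappa_0=(8C_V)^{-1/2}$.

(2) The map $F$ is Lipschitz on bounded subsets of the algebra $H^1$. By (1), Picard iteration gives a unique local solution, on a time interval depending only on the $H^1$-norm of the datum. We have $e^{itH}u\in C^1_tH^1$, $u\in C^1_tH^{-1}$ and $F(u)\in C_tH^1$. Hence $\|u\|$ is constant and
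\[
\frac{d}{dt}\jb{Hu,u}=2\Re\jb{Hu,-iF(u)}=-2\Re\jb{F(u),\partial_tu}=-\frac{d}{dt}\frac\lambda2\|u\|_{L^4}^4.
\]
With \eqref{form} and $\|u\|_{L^4}^4\le\|u\|^3\|u'\|$, this bounds $\|u'\|$, so the solution is global.
\end{proof}

Next we pass to the variable $\xi=x/t$. For $t\ge1$, define
\[
J(t)f(x)=(it)^{-1/2}e^{i\Psi(t,x)}f(x/t),\qquad p(t,\xi)=(\partial_x\Psi)(t,t\xi)-\xi.
\]
The operator $J(t)$ is unitary on $L^2$, and \eqref{HJ_bound} says exactly that
\begin{align}\label{p}
|p|+|p'|+|p''|\lesssim t^{-\delta}.
\end{align}
We measure amplitudes $f(\xi)$ and coefficients $g(\xi)$ by
\[
\tn{f}=\|\jb{\xi}f\|+t^{-1}\|f'\|,\qquad [g]_t=\|g\|_{L^\infty}+t^{-1}\|g'\|_{L^\infty}.
\]
By the product rule,
\begin{align}\label{product}
\tn{gf}\le[g]_t\,\tn{f}.
\end{align}

\begin{lemma}\label{lem_J}
We have
\begin{align}\label{dJ}
\partial_xJf=J\big(i(\xi+p)f+t^{-1}f'\big),\qquad \|Jf\|_{H^1}\lesssim\tn{f}.
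\end{align}
If $w(t,\xi)$ is smooth, then $(i\partial_t-H)Jw-F(Jw)=Jr$ pointwise, where
\begin{align}\label{r}
r=\Big(i\partial_tw-\frac{F(w)}t\Big)+\frac{w''}{2t^2}+\frac it\Big(pw'+\frac{p'w}2\Big)-(V-V_{T_1})(t,t\xi)\,w.
\end{align}
\end{lemma}

\begin{proof}
Differentiating $Jf$ gives the identity in \eqref{dJ}, and the bound follows from \eqref{p}. In the same way, with the derivatives of $\Psi$ evaluated at $(t,t\xi)$,
\begin{align*}
i\partial_tJw&=J\Big(i\partial_tw-\Psi_tw-\frac{i\xi}tw'-\frac i{2t}w\Big),\\
\frac12\partial_x^2Jw&=J\Big(\frac{w''}{2t^2}-\frac12\Psi_x^2w+\frac{i\Psi_x}tw'+\frac i2\Psi_{xx}w\Big).
\end{align*}
Add these and use \eqref{HJ}, $\Psi_x=\xi+p$, $\Psi_{xx}=(1+p')/t$ and $F(Jw)=t^{-1}JF(w)$.
\end{proof}

Finally we regularize the datum. Fix an even function $\phi\in C_0^\infty((-1,1))$ with $\phi\ge0$ and $\int\phi=1$, and set
\[
\alpha(t,\xi)=\int_\R\phi(y)\,a\big(\xi-t^{-1/2}y\big)\,dy.
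\]
This function is smooth in $(t,\xi)$. Fix $T_0\ge\max\{3,T_1,4/c_0^2\}$ so large that $\supp V^{\mathrm C}\subset\{|x|<c_0T_0/2\}$. Then
\begin{align}\label{cone}
V(x)-V_{T_1}(t,x)=V^{\mathrm S}(x)\quad\text{if }t\ge T_0\text{ and }|x|\ge c_0t/2.
\end{align}

\begin{lemma}\label{lem_alpha}
For $t\ge T_0$,
\begin{gather}
\label{alpha1}
\|\alpha\|_{L^\infty}\le\|a\|_{L^\infty},\qquad \supp\alpha(t,\cdot)\subset\{|\xi|\ge c_0/2\},\\
\label{alpha2}
\tn{\alpha-a}+t\,\tn{\partial_t\alpha}+t^{-1}\tn{\alpha''}\lesssim t^{-\delta},\\
\label{alpha3}
\|\jb{\xi}\alpha\|_{L^\infty}+\tn{\alpha}+\tn{\alpha'}\lesssim1,\qquad [\alpha']_t\lesssim t^{1-\delta}.
\end{gather}
\end{lemma}

\begin{proof}
The function $\alpha$ is an average of translates of $a$ by at most $t^{-1/2}\le\min\{1,c_0/2\}$. This gives \eqref{alpha1}.

To prove \eqref{alpha2}, write $\alpha=\F[m(x/\sqrt t)u_+]$, where $m(z)=\int\phi(y)e^{iyz}dy$ is an even Schwartz function with $m(0)=1$. Each of $\alpha-a$, $t\partial_t\alpha$ and $t^{-1}\alpha''$ has the form $\F[\mu_tu_+]$ with $\mu_t(x)=\mu(x/\sqrt t)$, where respectively
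\[
\mu(z)=m(z)-1,\qquad -\tfrac12zm'(z),\qquad -z^2m(z).
\]
In each case $|\mu(z)|\lesssim\min\{1,z^2\}$ and $|\mu'(z)|\lesssim\min\{1,|z|\}$. As $1\le2\delta\le2$, it follows that $|\mu(z)|\lesssim|z|^{2\delta}$ and $|\mu'(z)|\lesssim|z|^{2\delta-1}$. Hence
\[
|\mu_t(x)|+|\mu_t'(x)|+t^{-1}|x\mu_t(x)|\lesssim t^{-\delta}\jb{x}^{2\delta},
\]
where for the last term we only used that $\mu$ is bounded. By Plancherel's theorem,
\[
\tn{\F[\mu_tu_+]}=\|\mu_tu_+\|_{H^1}+t^{-1}\|x\mu_tu_+\|\lesssim t^{-\delta}\big(\|\jb{x}^{2\delta}u_+\|+\|\jb{x}^{2\delta}u_+'\|\big)\lesssim t^{-\delta}.
\]

Since $u_+$ and $xu_+$ belong to $H^1$, both $\jb{\xi}a$ and $\jb{\xi}a'$ belong to $L^2$. Averaging translates gives $\|\jb{\xi}\alpha\|+\|\jb{\xi}\alpha'\|\lesssim1$. With \eqref{GN} and \eqref{alpha2}, this yields the first bound in \eqref{alpha3}. For the second, \eqref{GN} and \eqref{alpha2} give
\[
[\alpha']_t\lesssim\|\alpha'\|+\|\alpha''\|+t^{-1}\|\alpha'''\|\lesssim1+\tn{\alpha''}\lesssim t^{1-\delta}.\qedhere
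\]
\end{proof}

\section{The proof of Theorem \ref{thm}}\label{sec3}

\subsection{Approximate solution and integral equation}
Let $N_t(z)=e^{-i\lambda|z|^2\log t}z$ for $z\in\C$. Then $\up=JN_t(a)$ and $i\partial_tN_t(z)=t^{-1}F(N_t(z))$. For $t\ge T_0$, we define
\[
w=N_t(\alpha),\qquad \ua=Jw,\qquad E=(i\partial_t-H)\ua-F(\ua),
\]
and we abbreviate $\omega(t)=t^{-\delta}(\log t)^2$.

\begin{lemma}\label{lem_app}
There is $K>0$ such that, for $t\ge T_0$,
\begin{gather}
\label{app1}
\|\ua\|_{L^\infty}\le\|a\|_{L^\infty}t^{-1/2},\qquad\|\ua'\|_{L^\infty}\le Kt^{-1/2},\qquad\|\ua\|_{H^1}\le K,\\
\label{app2}
\|\ua-\up\|_{H^1}+t\|E\|_{H^1}\lesssim\omega(t).
\end{gather}
\end{lemma}

\begin{proof}
Regard $N_t$ as a smooth map of $\R^2$. On the disc $\{|z|\le\|a\|_{L^\infty}\}$, which contains the values of $a$ and $\alpha$, its derivatives satisfy $|D^kN_t|\lesssim(\log t)^k$ for $k=1,2,3$. Since $t^{-1}\|\alpha'\|_{L^\infty}\lesssim t^{-\delta}$, it follows that
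\[
[D^kN_t(\alpha)]_t\lesssim(\log t)^k,\quad k=1,2.
\]
The chain rule gives
\begin{gather*}
i\partial_tw-t^{-1}F(w)=iDN_t(\alpha)\partial_t\alpha,\qquad w'=DN_t(\alpha)\alpha',\\
w''=DN_t(\alpha)\alpha''+D^2N_t(\alpha)(\alpha',\alpha').
\end{gather*}
We apply \eqref{product} to the real components of these expressions and use Lemma \ref{lem_alpha} and $|w|=|\alpha|$. This gives $\tn{w}\lesssim1$, $\tn{w'}\lesssim\log t$ and
\begin{align*}
\tn{i\partial_tw-t^{-1}F(w)}&\lesssim(\log t)\tn{\partial_t\alpha}\lesssim t^{-1-\delta}\log t,\\
\tn{w''}&\lesssim(\log t)\tn{\alpha''}+(\log t)^2[\alpha']_t\tn{\alpha'}\lesssim t^{1-\delta}(\log t)^2.
\end{align*}
Thus the first two terms of \eqref{r} are $O(\omega(t)/t)$ in the norm $\tn{\cdot}$. So is the third, because $[p]_t+[p']_t\lesssim t^{-\delta}$ by \eqref{p}. By \eqref{alpha1} and \eqref{cone}, the fourth term is $-V^{\mathrm S}(t\xi)w$. On the support of $w$ we have
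\[
|V^{\mathrm S}(t\xi)|+t^{-1}|\partial_\xi\{V^{\mathrm S}(t\xi)\}|\lesssim t^{-\rho_{\mathrm S}}\le t^{-1-\delta},
\]
so this term obeys the same bound. Lemma \ref{lem_J} now gives $\|E\|_{H^1}\lesssim\omega(t)/t$.

Next, by \eqref{dJ}, the mean value theorem and \eqref{alpha2},
\[
\|\ua-\up\|_{H^1}\lesssim\tn{N_t(\alpha)-N_t(a)}\lesssim(\log t)\big\{\|\jb{\xi}(\alpha-a)\|+t^{-1}(\|\alpha'\|+\|a'\|)\big\}\lesssim\omega(t).
\]
This proves \eqref{app2}. The first and third bounds in \eqref{app1} follow from $|w|=|\alpha|$ and $\tn{w}\lesssim1$. For the second, \eqref{dJ} and \eqref{alpha3} give
\[
t^{1/2}\|\ua'\|_{L^\infty}\lesssim\|\jb{\xi}\alpha\|_{L^\infty}+t^{-1}(\log t)\|\alpha'\|_{L^\infty}\lesssim1.\qedhere
\]
\end{proof}

The functions $\ua$ and $E$ are continuous in $(t,x)$ and bounded in $H^1$. Hence $\ua$ satisfies Duhamel's formula with source $F(\ua)+E$, and $\ua\in C([T_0,\infty);H^1)$. The equation for $v=u-\ua$ is
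\begin{align}\label{eq_v}
(i\partial_t-H)v=F(\ua+v)-F(\ua)-E.
\end{align}
We shall solve it by finding a fixed point of
\begin{align}\label{Phi}
\Phi[v](t)=i\int_t^\infty e^{-i(t-s)H}\big\{F(\ua+v)-F(\ua)-E\big\}(s)\,ds.
\end{align}

\subsection{Energy estimates}
By the smallness assumption, we can fix $M>\|a\|_{L^\infty}$ such that
\[
q:=12|\lambda|M^2<1.
\]
We then fix $\kappa\in(0,\kappa_0]$ so small that $\ep:=M-\|a\|_{L^\infty}-\kappa K>0$, and put $R=\ep\sqrt\kappa$. The constant $K$ need not be small; this is the reason for introducing $\kappa$.

\begin{lemma}\label{lem_Lip}
If $t\ge T_0$ and $\|v_1\|_\kappa,\|v_2\|_\kappa\le Rt^{-1/2}$, then
\[
\|F(\ua(t)+v_1)-F(\ua(t)+v_2)\|_\kappa\le\frac q{4t}\|v_1-v_2\|_\kappa.
\]
\end{lemma}

\begin{proof}
Let $f\in H^1$. By \eqref{GN}, $\|f\|_{L^\infty}\le\frac12\kappa^{-1/2}\|f\|_\kappa$. Together with \eqref{app1}, this gives
\begin{align*}
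\|\ua f\|_\kappa&\le(\|\ua\|_{L^\infty}+\kappa\|\ua'\|_{L^\infty})\|f\|_\kappa\le(M-\ep)t^{-1/2}\|f\|_\kappa,\\
\|v_jf\|_\kappa&\le\|v_j\|_{L^\infty}\|f\|_\kappa+\kappa\|v_j'\|\|f\|_{L^\infty}\le\kappa^{-1/2}\|v_j\|_\kappa\|f\|_\kappa\le\ep t^{-1/2}\|f\|_\kappa.
\end{align*}
So multiplication by $u_j=\ua+v_j$, or by $\overline{u_j}$, has norm at most $Mt^{-1/2}$ with respect to $\|\cdot\|_\kappa$. The claim follows from $3|\lambda|M^2=q/4$ and the identity
\[
F(u_1)-F(u_2)=\lambda(|u_1|^2+|u_2|^2)(v_1-v_2)+\lambda u_1u_2\overline{(v_1-v_2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $T\ge T_0$, consider the complete metric space
\begin{gather*}
X_T=\{v\in C([T,\infty);H^1)\mid\|v(t)\|_\kappa\le Rt^{-1/2}\text{ for }t\ge T\},\\
d(v_1,v_2)=\sup_{t\ge T}t^{1/2}\|v_1(t)-v_2(t)\|_\kappa.
\end{gather*}
Let $v\in X_T$. By Lemmas \ref{lem_app} and \ref{lem_Lip}, the right-hand side of \eqref{eq_v} is $O(t^{-3/2})$ in $H^1$. Hence $\Phi[v]\in C([T,\infty);H^1)$. Letting the initial time tend to infinity in Duhamel's formula, we see that $\ua+v$ solves \eqref{NLS} on $[T,\infty)$ if and only if $v=\Phi[v]$. Moreover, Lemmas \ref{lem_flow} (1) and \ref{lem_Lip} give, for $v_1,v_2\in X_T$,
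\begin{align}\label{contraction}
\|\Phi[v_1](t)-\Phi[v_2](t)\|_\kappa\le\frac q2\,d(v_1,v_2)\int_t^\infty s^{-3/2}ds=q\,t^{-1/2}d(v_1,v_2).
\end{align}

\emph{Existence.} By \eqref{app2}, $\|E(t)\|_\kappa\le C_0\omega(t)/t$ for some $C_0>0$. Put $L=4C_0/(1-q)$. Since $\delta>1/2$, we can choose $T\ge T_0$ such that $t^{1/2}\omega(t)$ is decreasing and at most $R/L$ on $[T,\infty)$. Then $\int_t^\infty\omega(s)s^{-1}ds\le2\omega(t)$ for $t\ge T$, and
\[
Y=\{v\in C([T,\infty);H^1)\mid\|v(t)\|_\kappa\le L\omega(t)\text{ for }t\ge T\}
\]
is a nonempty closed subset of $X_T$. For $v\in Y$, Lemma \ref{lem_Lip} with $v_2=0$ gives
\[
\|\Phi[v](t)\|_\kappa\le2\Big(\frac{qL}4+C_0\Big)\int_t^\infty\frac{\omega(s)}s\,ds\le(qL+4C_0)\,\omega(t)=L\omega(t).
\]
Thus $\Phi$ maps $Y$ into itself, and by \eqref{contraction} it has a fixed point $v\in Y$. The solution $u=\ua+v$ satisfies \eqref{rate} by \eqref{app2}, and it extends to all $t\in\R$ by Lemma \ref{lem_flow} (2).

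\emph{Uniqueness.} Let $\widetilde u\in C(\R;H^1)$ be a solution with $\|\widetilde u(t)-\up(t)\|_{H^1}=o(t^{-1/2})$. By \eqref{app2}, both $\widetilde u-\ua$ and $u-\ua$ belong to $X_{T'}$ for large $T'$, and so both are fixed points of $\Phi$ there. They coincide by \eqref{contraction}. Lemma \ref{lem_flow} (2) then gives $\widetilde u=u$ on $\R$.
\end{proof}

\appendix
\section{The proof of Proposition \ref{prop_HJ}}\label{appendix}
We use the method of characteristics, with the trajectories issuing from the origin as in \cite[Appendix A]{KM}. Parametrizing them by the initial velocity lets us take the classical action as $\Psi$, with no Legendre transform.

Write $W=V_{T_1}$. It vanishes for $|x|\le c_0(t+T_1)/8$, so
\begin{align}\label{W}
|\partial_x^kW(t,x)|\le C(t+T_1)^{-\rho_{\mathrm L}-k},\quad 0\le k\le3,
\end{align}
with $C$ independent of $T_1$. Take $T_1$ so large that $\int_0^\infty s\|W''(s)\|_{L^\infty}ds\le1/3$. Let $Z(t,\eta)$ be the global solution of
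\[
\ddot Z=-W'(t,Z),\qquad Z(0,\eta)=0,\qquad\dot Z(0,\eta)=\eta.
\]
It is of class $C^2$ in $\eta$. With $W''$ and $W'''$ evaluated at $(s,Z(s,\eta))$, we have
\begin{align*}
\frac{Z_\eta(t)}t&=1-\int_0^t\Big(1-\frac st\Big)sW''\,\frac{Z_\eta(s)}s\,ds,\\
\frac{Z_{\eta\eta}(t)}t&=-\int_0^t\Big(1-\frac st\Big)\Big(sW''\,\frac{Z_{\eta\eta}(s)}s+W'''Z_\eta(s)^2\Big)ds.
\end{align*}
Take suprema over bounded time intervals. The first identity gives $|Z_\eta|\le3t/2$, and then $t/2\le Z_\eta\le3t/2$. The second, together with \eqref{W}, gives $|Z_{\eta\eta}|\lesssim t$. Hence, for $t>0$, the map $\eta\mapsto Z(t,\eta)$ is a $C^2$-diffeomorphism of $\R$. Its inverse $\eta(t,x)$ is $C^1$ in $(t,x)$ and satisfies $|\eta_x|\lesssim t^{-1}$ and $|\eta_{xx}|\lesssim t^{-2}$. The path $\gamma(s)=Z(s,\eta(t,x))$ therefore obeys
\begin{align}\label{gamma}
|\partial_x\gamma(s)|\lesssim s/t,\qquad|\partial_x^2\gamma(s)|\lesssim s/t^2.
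\end{align}

Define $\Psi\in C^1([1,\infty)\times\R)$ by
\[
\Psi(t,Z(t,\eta))=\int_0^t\Big(\frac12\dot Z(s,\eta)^2-W(s,Z(s,\eta))\Big)ds.
\]
Differentiation in $\eta$ gives $\Psi_xZ_\eta=\int_0^t(\dot Z\dot Z_\eta+\ddot ZZ_\eta)ds=\dot ZZ_\eta$, so $\Psi_x(t,Z)=\dot Z$. Differentiation in $t$ gives $\Psi_t+\Psi_x\dot Z=\frac12\dot Z^2-W$, which is now \eqref{HJ}. Finally, $\partial_t(t\dot Z-Z)=t\ddot Z$ implies
\[
\partial_x\Psi(t,x)-\frac xt=-\frac1t\int_0^tsW'(s,\gamma(s))\,ds.
\]
The right-hand side has two continuous derivatives in $x$. By \eqref{W} and \eqref{gamma}, its $j$-th derivative, $j=0,1,2$, is bounded by a constant times
\[
t^{-1-j}\int_0^t(1+s)^{-\rho_{\mathrm L}}ds\lesssim t^{-\delta-j}\int_0^\infty(1+s)^{\delta-1-\rho_{\mathrm L}}ds\lesssim t^{-\delta-j},\quad t\ge1,
\]
because $\delta\le1$ and $\delta<\rho_{\mathrm L}$. This is \eqref{HJ_bound}.\qed

\end{document}
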